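\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\CP{\mathbb{C}P}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\vp{\varphi}
\def\la{\lambda}
\def\d{\partial}
\def\Ac{\mathcal{A}} \def\Bc{\mathcal{B}} \def\Cc{\mathcal{C}}
\def\Kc{\mathcal{K}} \def\Nc{\mathcal{N}} \def\Oc{\mathcal{O}}
\def\Xc{\mathcal{X}}
\def\dist{\operatorname{dist}}
\def\const{\operatorname{const}}

\begin{document}

\title{Equators, twists and shared matings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find quadratic rational functions that are conformal matings in
continuum many ways.
The polynomials involved form Cantor sets, which occur near every
boundary point of the Mandelbrot set outside the $1/2$-limb.
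\end{abstract}

\maketitle

\section{Introduction}

{\em Mating}, a construction due to Douady and Hubbard, pastes together
the filled Julia sets of two polynomials.
Quite often, the result is the dynamical system of a rational function.
Different pairs of polynomials may produce the same function, and one then
speaks of a {\em shared mating}.
We ask how many such pairs there can be for a single function of degree two.

Write $q_c(z)=z^2+c$, let $K_c$ be the filled Julia set of $q_c$, and let
$M$ be the Mandelbrot set.
{\em Angles} are points of $\T=\R/\Z$.
If $K_c$ is connected and locally connected, then the external ray of angle
$t$ lands at a point $\chi_c(t)$ that depends continuously on $t$.
Given two such parameters $c$ and $c'$, compactify both dynamical planes by
circles at infinity, and attach them so that the angle $t$ of the first plane
faces the angle $-t$ of the second.
The two polynomials define a branched self-covering of the resulting sphere,
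the {\em formal mating}.
{\em Ray classes} are the classes of the smallest equivalence relation, for
which every closed external ray lies in one class.
Collapsing them, we obtain the {\em topological mating}.
It acts on the union of $K_c$ and $K_{c'}$, with $\chi_c(t)$ glued to
$\chi_{c'}(-t)$.
A rational function is a {\em conformal mating} of $q_c$ and $q_{c'}$ if it is
conjugate to the topological mating by an orientation preserving homeomorphism
that is holomorphic in the interiors of $K_c$ and $K_{c'}$.
See \cite{PM} for a discussion of these notions, and \cite{Questions} for a
survey.

Shared matings were first studied by B. Wittner \cite{Wittner}; further
families appear in \cite{Sharland,Aspenberg}.
M. Rees \cite{Rees_multiple} proved that, for every $n$, some hyperbolic
function is a mating with the aeroplane polynomial in at least $n$ ways.
W. Jung \cite{Jung} obtained unbounded multiplicities with preperiodic
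polynomials, including in the family of matings with $z^2-2$.
He notes that a hyperbolic function has only finitely many representations
as a mating, proves finiteness in some other cases, and points out that it
is not known in general.
D. Meyer \cite[Open Problem 1]{Meyer_quotients} asks for a description of all
representations of a given critically finite map.
In the examples just mentioned, one has to change the function in order to
increase the multiplicity.
To our knowledge, no rational function has been shown to be a mating in
infinitely many ways.

In this paper, we show that finiteness fails, and that it fails near every
point of $\d M$ outside the $1/2$-limb.
Namely, {\em every neighborhood of such a point contains a Cantor set
$\Cc\subset\d M$ such that one rational function is a conformal mating of
$q_c$ with itself for all $c\in\Cc$, and one rational function is a conformal
mating of $q_c$ with $z^2-2$ for all $c\in\Cc$.}
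The precise statements are Theorems \ref{t:self} and \ref{t:cheb}.

\paragraph{\em Organization of the paper}
Section 2 deals with equators of symmetric rational functions.
We attach to an equator a certain logarithm of a derivative, called its twist.
In Section 3, we prove that finitely many nearby equators with equal twists
can all be split in two by one small perturbation of the function,
and that the new equators again have equal twists.
In Section 4, we repeat this operation indefinitely, and identify the
limits as conformal matings.

\section{Equators and logarithms}

We will work with critically finite functions commuting with $z\mapsto 1/z$.
Distances in $\CP^1$ are spherical, and $f^n$ denotes the $n$-th iterate of $f$.

\subsection{Symmetric functions}
For $a\in\C-\{0,1,-1\}$, set
$$
f_a(z)=\frac{z^2+a}{1+az^2}.
$$
This function is even, fixes $1$, and commutes with $z\mapsto 1/z$.
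Its critical points are $0$ and $\infty$, and its critical values are $a$
and $1/a$.
Call the parameter $a$ {\em preperiodic} if the orbit $P$ of the point $a$
under $f_a$ is finite and contains neither $0$ nor $\infty$.

A {\em pullback of order $n$} of a connected set $U$ is a component of
$f^{-n}(U)$.
We say that $f$ {\em shrinks pullbacks} if there are constants $r,b>0$ and
$\nu<1$ such that all pullbacks of order $n$ of all disks of radius $r$
have diameter at most $b\nu^n$.
If $a$ is preperiodic, then the Julia set of $f_a$ is the sphere, all
cycles are repelling, and $f_a$ shrinks pullbacks, because it expands the
orbifold metric \cite[\S 19]{Milnor_book}.
We need a uniform version of the last fact.
The argument is of the kind used in \cite{CJY}.

\begin{lem}
\label{l:shrink}
  Let $a_m\to a$, where $a$ and all $a_m$ are preperiodic.
  Suppose that, for some $\delta>0$ and every $m$, there is at most one
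  $j\ge 0$ such that $f_{a_m}^j(a_m)$ is within $\delta$ of $\{0,\infty\}$.
  Then, for large $m$, the functions $f_{a_m}$ shrink pullbacks with
  constants independent of $m$.
\end{lem}

\begin{proof}
We may assume that $2\delta<\dist(a,1/a)$.
Choose $r<\delta/2$ and $n_0$ so that all $f_a$-pullbacks of disks of radius
$2r$ have diameter less than $\delta$, and those of order $n_0$ have diameter
less than $r/2$.
Let $f=f_{a_m}$, where $m$ is large.
An $f$-pullback of order at most $n_0$ of a disk of radius $r$ lies in an
$f_a$-pullback of the concentric disk of radius $2r$.
By induction, all $f$-pullbacks of disks of radius $r$ have diameter less
than $\delta$.
None of them contains both critical values, so they are topological disks.

Let $U_0,U_1,\dots$ be successive pullbacks of such a disk $U_0$.
If $U_i$ and $U_j$ contain critical points, and $i<j$, then $f^{j-i-1}(a_m)$ is
within $\delta$ of $\{0,\infty\}$.
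This determines $j-i$.
Hence at most two of the sets contain critical points, and all the maps
$f^n:U_n\to U_0$ have degree at most $4$.

Take a backward orbit $z_n\in U_n$ of the center of $U_0$.
Let $D_l$ be the disk of radius $r$ around $z_{ln_0}$, and $D'_l$ the
closed concentric disk of radius $r/2$.
The pullback of $D_l$ of order $n_0$ along this orbit lies in $D'_{l+1}$.
Thus $U_n$ is surrounded by $\lfloor n/n_0\rfloor$ nested annuli, each lying
between pullbacks of $D_l$ and of $D'_l$.
Their moduli are at least one fourth of the modulus of $D_l-D'_l$, and they
all lie in a set of diameter less than $\delta$.
The claim follows from the Gr\"otzsch inequality.
\end{proof}

\subsection{Equators}
By a {\em curve}, we always mean an embedding $C:\T\to\C-\{0\}$ with $C(0)=1$
and with winding number $1$ around $0$.
Its {\em inside} is the complementary component containing $0$, and its
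{\em outside} is the other one.
The curve is {\em symmetric} if $C(-t)=1/C(t)$.
An {\em isotopy} is a continuous one-parameter family of curves, and its
{\em tracks} are the paths obtained by fixing $t$.

If $a$ is inside $C$ and $1/a$ is outside, then there is a unique curve
$C^\sharp$ such that $f_a(C^\sharp(t))=C(2t)$.
Indeed, this equation reads
$$
C^\sharp(t)^2=\frac{C(2t)-a}{1-aC(2t)}.
$$
We call $C^\sharp$ the {\em lift} of $C$.
Its inside is the preimage of the inside of $C$, and
$C^\sharp(t+\frac12)=-C^\sharp(t)$.
Lifts of symmetric curves are symmetric.

Let $a$ be preperiodic, and $f=f_a$.
An {\em equator} $X$ of $f$ is a symmetric curve $E_0$ together with an isotopy
from $E_0$ to $E_0^\sharp$, all of whose curves have $P$ inside and $1/P$
outside.
This is a symmetric version of a notion due to Thurston and Wittner
\cite{Wittner}, see also \cite{Meyer_unmating}.
Lifting repeatedly, we obtain isotopies from $E_n$ to $E_{n+1}=E_n^\sharp$.
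The set $f^{-n}(P)$ is inside all curves of the $n$-th and later isotopies.
The tracks of the initial isotopy can be cut into a bounded number of small
pieces, so the tracks of the $n$-th isotopy are exponentially small.
Therefore, as in \cite{Rees_description,Shishikura}, the curves $E_n$
converge uniformly to a map $\gamma:\T\to\CP^1$.
We have
\begin{equation}
\label{e:gamma}
\gamma(2t)=f(\gamma(t)),\qquad \gamma(t+\tfrac12)=-\gamma(t),\qquad
\gamma(-t)=1/\gamma(t).
\end{equation}
The first two identities imply that $\gamma$ takes the $2^n$ preimages of
$t$ under $2^n$ to the $f^n$-preimages of $\gamma(t)$, counted with
multiplicities.
In particular, $\gamma$ is onto.
Elements of $\gamma^{-1}(z)$ are called {\em angles of $z$}, and a point with
only one angle is called a {\em tip}.
A non-critical preimage of a tip is a tip.

From now on, $\rho$ is a fixed periodic angle of odd prime period $p$.
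It will be chosen in Lemma \ref{l:rho}.
Since $p$ is odd, $-\rho$ is not in the orbit of $\rho$.
An equator is {\em tame} if $z_*=\gamma(\rho)$ is a tip and belongs to $P$.
Then all points of $P$ are tips.
The angle $\vt$ of the point $a$ is called the {\em angle of the equator}.
It is a strictly preperiodic iterated preimage of $\rho$.

\subsection{Legs and necks}
Fix a tame equator.
Points of $\bigcup_n f^{-n}(P)$ are called {\em inner}, and their
reciprocals are called {\em outer}.
Join each point of $P$ to $E_0$ by a path in the closed inside.
Lifting these paths under $f^n$, we can join any inner point $x$, for large $n$,
to a point $E_n(t_n)$ by a path in the closed inside of $E_n$, whose diameter
tends to zero.
Such paths are called {\em legs} of $x$.
The sequence $t_n$ can accumulate only on angles of $x$.
If $x$ is a tip, then, adding a short arc of $E_n$, we may assume that $t_n$ is
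the angle of $x$.
Outer points have legs in the closed outside, by symmetry.

A pair of angles $s_1$, $s_2$ is a {\em neck} for a sequence of curves $C_n$ if
$C_n(s_1)$ and $C_n(s_2)$ can be joined by paths $\alpha_n$ in the closed inside
of $C_n$, whose diameters tend to zero.
Unless another sequence is specified, we take $C_n=E_n$.
In this case $\gamma(s_1)=\gamma(s_2)$.
Let $A=[s_1,s_2]$ be the positively oriented arc from $s_1$ to $s_2$, and let
$\ell_n$ be the loop that follows $E_n|_A$ and returns along $\alpha_n$.

\begin{lem}
\label{l:wind}
  Let $x\ne\gamma(s_1)$ be an inner point.
  For large $n$, the winding number of $\ell_n$ around $x$ is $1$ if all
  angles of $x$ are in $A$, and $0$ if none of them is.
\end{lem}

\begin{proof}
For large $n$, the leg of $x$ misses $\alpha_n$.
Hence we may replace $x$ with a point just inside $E_n$ near $E_n(t_n)$.
The winding number of $\ell_n$ vanishes outside $E_n$.
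As we cross $E_n$ at $E_n(t_n)$, it increases by $1$ if $t_n\in A$, and does not
change otherwise.
\end{proof}

Let $\theta$ be a non-periodic angle.
We define the {\em chords} of $\theta$ recursively.
The pair $\{\frac\theta2,\frac{\theta+1}2\}$ is the chord of {\em depth} $0$.
If a chord of depth $n$ bounds an arc $A$ not containing $\theta$, then the
endpoints of each of the two preimage arcs of $A$ form a chord of depth $n+1$.
The angle $\theta$ belongs to no chord, since it is not periodic.
Drawn as segments in the closed unit disk, the chords are the pullbacks of a
critical leaf in the sense of \cite{Thurston}; they are pairwise disjoint.

\begin{lem}
\label{l:neck}
  If $\vt$ is the angle of a tame equator, then all chords of $\vt$ are necks.
\end{lem}

\begin{proof}
The preimage of a leg of $a$ is a short path through $0$ that joins
$E_{n+1}(\frac\vt2)$ to $E_{n+1}(\frac{\vt+1}2)$.
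Suppose now that a neck bounds an arc $A\not\ni\vt$.
The loop $\ell_n$ has winding number zero around $a$, by Lemma \ref{l:wind},
and around $1/a$, which is outside.
Hence both $f$-lifts of $\ell_n$ are closed, and the lifts of $\alpha_n$ are the
required paths.
\end{proof}

\subsection{Logarithms}
Let $C$ be a curve.
Consider the pairs $(x,y)$ with $x$ in the closed inside, $y$ in the closed
outside, and $x\ne y$.
They form a simply connected set, by the Schoenflies theorem.
Let $L_C(x,y)$ be the continuous branch of $\log(1-x/y)$ on this set such
that $L_C(0,y)=0$.
By Rad\'o's theorem \cite[Theorem 2.11]{Pommerenke}, the Riemann maps of both
sides of $C$ depend continuously on $C$ up to the boundary; hence so does $L_C$.
For a symmetric curve, $L_C(x,y)=L_C(1/y,1/x)$.
If $C$ has a lift, then
\begin{multline}
\label{e:lift}
L_C(f(x),f(y))+L_C(a,1/a)\\
=L_{C^\sharp}(x,y)+L_{C^\sharp}(-x,y)+L_C(f(x),1/a)+L_C(a,f(y)).
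\end{multline}
Indeed, the exponential of this equality is an elementary identity, and the two
sides agree at $x=0$.

For a tame equator, let $\Omega$ be the open set of pairs of angles $(t,t')$
such that $\gamma(t)\ne\gamma(t')$, $\gamma(t)\ne\infty$ and $\gamma(t')\ne 0$.
The diameters of the tracks are summable, so the limit
$$
L(t,t')=\lim_{n\to\infty}L_{E_n}(E_n(t),E_n(t'))
$$
exists locally uniformly on $\Omega$.
It is a continuous branch of the function $\log(1-\gamma(t)/\gamma(t'))$, and
$L(t,t')=L(-t',-t)$.
Since legs are short, we may replace $E_n(t)$ with $\gamma(t)$ in this limit if
$\gamma(t)$ is an inner tip.
Similarly, we may replace $E_n(t')$ with $\gamma(t')$ if this is an outer tip.
If both replacements are made, then the sequence is constant from the moment
when $f^{-n}(P)$ contains $\gamma(t)$ and $1/\gamma(t')$.

Set $B(t)=L(\vt,t)$ and $\beta(t)=B(t)+B(-t)$.
By \eqref{e:lift}, whenever all terms are defined, we have
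\begin{equation}
\label{e:Lambda}
\begin{gathered}
L(2t,2t')-L(t,t')=\Lambda(t,t'),\qquad\text{where}\\
\Lambda(t,t')=L(t+\tfrac12,t')+B(-2t)+B(2t')-B(-\vt).
\end{gathered}
\end{equation}
The last expression makes sense also for $t=t'$, and $\Lambda(t,t)$ is a
logarithm of $zf'(z)/f(z)$ at $z=\gamma(t)$.
Note that $L(t+\frac12,t)$ is a logarithm $\kappa$ of $2$ that does not depend
on $t$, because this is true for every curve $E_n$ with $n\ge1$.
Given $N$ with $f^N(a)=z_*$, define the {\em twist} of the equator as
\begin{equation}
\label{e:twist}
T=\sum_{j=0}^{N-1}\Lambda(2^j\vt,2^j\vt)
=N(\kappa-B(-\vt))+\sum_{j=1}^{N}\beta(2^j\vt).
\end{equation}
It is a logarithm of $a\,(f^N)'(a)/z_*$.
Thus $e^T$ depends only on $a$ and $N$ once $z_*$ is given, whereas $T$ may
depend on the equator.

Finally, set $R(t)=2B(t)+B(2t)$.
This is a limit of continuous branches of the logarithm of
$$
\frac{(1-a^2)(z-a)^2}{z^2+a},\qquad z=E_{n+1}(t).
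$$
The displayed function is finite and nonzero at $z=0$.
Hence the convergence persists near the two angles of $0$, and $R$ extends
continuously to them.

\begin{lem}
\label{l:jump}
  Let $\{s_1,s_2\}$ be a chord of $\vt$, and $A=[s_1,s_2]$.
  \begin{enumerate}
  \item We have $L(s_1,t)=L(s_2,t)$ whenever these numbers are defined.
  \item Suppose that $A$ contains no angle of $0$.
  If $t$ is the angle of an inner tip, then $L(t,s_2)-L(t,s_1)$ equals
  $2\pi\ii$ for $t\in A$, and $0$ for $t\notin A$.
  \item If the chord has depth $0$, and $\vt\notin A$, then
  $R(s_2)-R(s_1)=-2\pi\ii$.
  \end{enumerate}
\end{lem}

\begin{proof}
For (1), move the first argument of $L_{E_n}$ along the short path $\alpha_n$.
In (2), the tip $x=\gamma(t)$ differs from $\gamma(s_1)$, which has at least two
angles.
The difference in question is the limit of the increments of
$\log((z-x)/z)$ along the loops $\ell_n$.
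It remains to apply Lemma \ref{l:wind} to $x$ and to $0$.
In (3), we need twice the increment of $\log((z-a)/z)$ along $E_n|_A$.
The increment of $\log(z-a)$ tends to zero by Lemma \ref{l:wind}.
That of $\log z$ is $\pi\ii$, since $E_n(t+\frac12)=-E_n(t)$.
\end{proof}

We topologize the set of all tame equators of all functions $f_a$.
A basic neighborhood of $X$ consists of those $X'$, for which $a'$, $\gamma'$,
and the restriction of $L'$ to a given compact subset of $\Omega$, are
uniformly $\eps$-close to $a$, $\gamma$ and $L$.
Here and below, primes mark the objects associated with $X'$.
If $X'\to X$, then $\vt'\to\vt$, since $a$ is a tip.
Moreover, $R'\to R$ uniformly near the angles of $0$.
Indeed, $e^{R'}$ converges uniformly on small arcs around these angles, and $R'$
converges at the other points of these arcs.

\subsection{Self-matings have equators}
For a strictly preperiodic angle $\vt$, let $c(\vt)$ be the landing point of the
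parameter ray of angle $\vt$.
This is a Misiurewicz parameter $c$, and $\chi_c(\vt)=c$, see \cite{Orsay}.
We use the following case of the theorem of Rees, Shishikura and Tan Lei
\cite{TanLei,Shishikura}.

\begin{thm}
\label{t:RST}
  Let $F$ be the formal mating of two Misiurewicz quadratic polynomials that
  are not in conjugate limbs of $M$.
  Suppose that no ray class contains two points of the post-critical set $P_F$.
  Then there are a rational function $f$ and orientation preserving
  homeomorphisms $h_0$, $h_1$, isotopic relative to $P_F$, such that
  $h_0\circ F=f\circ h_1$.
  Lifting the isotopy gives homeomorphisms $h_n$ with
  $h_n\circ F=f\circ h_{n+1}$.
  They converge uniformly to a map, whose fibers are the ray classes.
\end{thm}

The limit does not change if $h_0$ is replaced with an isotopic homeomorphism,
because $f$ shrinks pullbacks.
We say that a ray {\em lands alone} if no other ray has the same landing point.

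\begin{prop}
\label{p:base}
  Let $\vt$ be a strictly preperiodic iterated preimage of $\rho$.
  Suppose that $c=c(\vt)$ is not in the $1/2$-limb, and that the rays of $q_c$
  of angles $\rho$ and $-\rho$ land alone.
  Then some $f_a$ has a tame equator of angle $\vt$.
\end{prop}

\begin{proof}
Realize the formal mating $F$ of $q_c$ with itself on $\CP^1$, so that the unit
disk represents the first plane, the critical points are $0$ and $\infty$,
we have $F(z)=z^2$ on the unit circle, and $F$ commutes with $\iota(z)=1/z$.
All rays of $q_c$ of angles $\pm 2^j\vt$ land alone, since their landing points
reach the cycles of $\chi_c(\pm\rho)$ without hitting the critical point.
Hence the ray classes of different post-critical points are different, and
Theorem \ref{t:RST} applies.

The set $P_F$ has more than four points.
By Thurston's rigidity theorem \cite{DH}, the map $h_0\circ\iota\circ h_0^{-1}$
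is isotopic, relative to $h_0(P_F)$, to a M\"obius involution $\iota'$ commuting
with $f$.
Replace $h_0$ with the Teichm\"uller extremal map in its isotopy class.
This map is unique, hence $\iota'\circ h_0=h_0\circ\iota$.
The same equality then holds for all the lifts $h_n$.
The points $h_n(1)$ converge and are fixed by $\iota'$.
Thus, for large $n$, they are all equal to one fixed point of $f$.
Choose the coordinate so that $h_n$ fixes $0$, $1$ and $\infty$ for large $n$.
Then $\iota'=\iota$, and $f=f_a$ for some preperiodic $a$.

For large $n$, the isotopy from $h_n$ to $h_{n+1}$ is constant at $0$ and
$\infty$, and moves $1$ along a small loop.
After a correction supported near $1$, it is constant at $1$ too.
Its restriction to the unit circle is the required equator.
The equator is tame, because the ray class of $\rho$ is a single ray.
\end{proof}

\section{Splitting of equators}

Fix a tame equator $X_0$ with parameter $a_0$ and angle $\vt_0\in(0,1)$.
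We will move the critical value to a nearby position along two different paths,
and see that both lead to the same rational function.
The two resulting angles will bound an arc that is visited by the orbit of the
other critical point.
Self-referential configurations of this kind were used by M. Rees
\cite{Rees_multiple} to produce equivalent captures and matings; her examples
are also nested.
Here we need, in addition, to keep the perturbation small, and to make one
perturbation serve all equators at once.

\subsection{A chain of arcs}
The semicircle $I_0=[-\frac{\vt_0}2,\frac{1-\vt_0}2]$ contains $0$ and misses
$-\vt_0$.
The arcs $2^{-i}I_0\subset I_0$ shrink to $0$, so one of them is disjoint from
the finite orbit of $-\vt_0$.
Its iterated preimages never contain $-\vt_0$, and they come arbitrarily close
to $\rho$.
Thus we can find arcs $I_1$, $I_2$, $\dots$ with the following properties:
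\begin{itemize}
\item the doubling map takes $I_{i+1}$ bijectively onto $I_i$;
\item no $I_i$ contains $-\vt_0$;
\item the arcs $I_m$ tend to $\rho$ as $m\to\infty$ along multiples of $p$.
\end{itemize}
Let $\vp_0$ be the preimage of $-\rho$ in $I_0$, and let $\vp_i\in I_i$ be the
successive preimages of $\vp_0$.
They lie in the interiors of these arcs.

For a tame equator $X$ near $X_0$ with angle $\vt$, we translate $I_i$ by
$-(\vt-\vt_0)/2^{i+1}$, and write $I_i=[e_i^-,e_i^+]$ for the translated arc.
It still misses $-\vt$, and contains $\vp_i$ in its interior.
Hence $\{-e_i^+,-e_i^-\}$ is a chord of $\vt$.
For $i\ge1$, the arc $-I_i$ contains no angle of $0$, since its image misses
$\vt$.
Set
$$
x_i=\gamma(e_i^-)=\gamma(e_i^+),\qquad y_i=\gamma(\vp_i).
$$
We have $x_0=\infty$, and the points $y_i$ are outer tips, whose orbits contain
no critical points or critical values.
Both sequences accumulate only on the cycle of $z_*$.
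Therefore, the points $x_i$ with $i\ge 1$ and all points $y_i$ stay at a definite
distance from $0$, $\infty$, $a$ and $1/a$.
Lemma \ref{l:jump} and the symmetry of $L$ give, for all $i\ge1$,
\begin{equation}
\label{e:jumps}
\begin{gathered}
B(e_0^+)=B(e_0^-),\qquad \beta(e_i^+)=\beta(e_i^-),\\
L(e_i^+,\vp_i)-L(e_i^-,\vp_i)=-2\pi\ii,\qquad R(-e_0^+)-R(-e_0^-)=2\pi\ii.
\end{gathered}
\end{equation}

Consider the following pairs of angles for $X_0$, with all choices of signs and
all $i\ge 1$:
\begin{gather*}
(\vt,-\vt),\qquad (\vt,e_0^\pm),\qquad (e_1^\pm,\vp_1),\\
(\vt,\pm e_i^\pm),\qquad (\vt,\pm\vp_{i-1}),\qquad (e_i^\pm+\tfrac12,\vp_i).
\end{gather*}
The closure $\Kc$ of this set of pairs is a compact subset of the domain of the
function $L_0$ associated with $X_0$.

\begin{lem}
\label{l:lip}
  There are $\delta>0$ and a neighborhood $\Nc$ of $X_0$ with the following
  properties.
  \begin{enumerate}
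  \item If $X,X'\in\Nc$, and the pairs $(s,t)$, $(s',t')$ are within $\delta$
  of the same point of $\Kc$, then $|L(s,t)-L'(s',t')|$ is at most
  $$
  \const\cdot\big(\dist(\gamma(s),\gamma'(s'))+\dist(\gamma(t),\gamma'(t'))\big).
  $$
  \item For $X\in\Nc$, the points $z_*$, $x_i$, $y_i$ and the numbers $\kappa$,
  $B(-\vt)$, $B(e_0^\pm)$, $R(-e_0^\pm)$, $\beta(\rho)$, $\beta(\vp_i)$,
  $\beta(e_{i+1}^\pm)$, $L(e_{i+1}^\pm,\vp_{i+1})$, where $i\ge0$, depend on $X$
  only through $a$.
  \end{enumerate}
\end{lem}

\begin{proof}
If $\delta$ and $\Nc$ are small, then both numbers in (1) are within $1/2$ of
the same value of $L_0$.
Their difference is then the principal logarithm of the ratio of two values of
$1-x/y$.
The points $(x,y)$ involved lie in a compact set, near which this function is
holomorphic and nonzero.
This proves (1).

Shrink $\Nc$ so that $\vt$ is within $\delta/4$ of $\vt_0$.
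The point $z_*$ is the continuation of a repelling periodic point.
Each of the points $x_{i+1}$, $y_i$ is the one of two opposite preimages of
the preceding point that is close to the corresponding point for $X_0$.
By induction, these points depend only on $a$.
The numbers $R(-e_0^\pm)$ are logarithms of $a(1-a^2)$ that vary continuously
with $X$, and $\kappa$ is locally constant.
For the remaining numbers, use (1), together with the equality
$$
L(e_i^\pm,\vp_i)=L(e_1^\pm,\vp_1)-\sum_{l=2}^i\Lambda(e_l^\pm,\vp_l),
$$
which follows from \eqref{e:Lambda}.
\end{proof}

Shrinking $\Nc$ once more, we may assume that the parameters stay in a compact
subset of $\C-\{0,1,-1\}$, and that the multiplier $\mu$ of $z_*$ satisfies
$|\mu|>\sigma^{3p}$ throughout $\Nc$, for some $\sigma>1$.
Fix $b_0>0$ such that the following condition on spherical derivatives holds for
$a=a_0$:
\begin{equation}
\label{e:CE}
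\|Df_a^j(a)\|>b_0\sigma^j\qquad\text{for all }j\ge0.
\end{equation}
A finite family of equators in $\Nc$ is called {\em coherent} if its members have
the same parameter $a$ and, for some common $N$, the same twist $T$.
The rest of this section is devoted to the proof of the following statement.

\begin{prop}
\label{p:split}
  Let $\Xc$ be a coherent family, whose parameter $a$ satisfies \eqref{e:CE}.
  For every large multiple $m$ of $p$ and every $X\in\Xc$, there are tame
  equators $X_m^+$ and $X_m^-$ such that
  \begin{enumerate}
  \item the angles of $X_m^+$, $X_m^-$ and $X$ are pairwise different;
  \item $X_m^\pm\to X$ as $m\to\infty$;
  \item the family of all $X_m^\pm$, $X\in\Xc$, is coherent, and its parameter
  satisfies \eqref{e:CE}.
  \end{enumerate}
\end{prop}

\subsection{Two candidates}
Set $k=N+m$.
The symbol $o(1)$ refers to the limit $m\to\infty$.
A quantity is {\em negligible} if it is $O(\nu^m)$ for some $\nu<1$, uniformly
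in all other indices.
Thus a sum of $O(m)$ negligible terms is $o(1)$.

For $\la$ near $a$, let $z_*(\la)$ be the continuation of $z_*$, and
$\mu_\la$ its multiplier.
Let $\Phi_\la:\C\to\CP^1$ be a linearizing map, depending holomorphically
on $\la$:
$$
\Phi_\la(0)=z_*(\la),\qquad \Phi_\la'(0)\ne0,\qquad
\Phi_\la(\mu_\la\zeta)=f_\la^p(\Phi_\la(\zeta)).
$$
Using the local inverse of $\Phi_\la$ at $z_*(\la)$, define univalent maps on a
fixed neighborhood of the point $a$ by
$$
\psi_\la=\Phi_\la^{-1}\circ f_\la^N,\qquad S_\la=\mu_\la^{m/p}\psi_\la.
$$
Then $f_\la^k=\Phi_\la\circ S_\la$.

There are distinct nonzero numbers $\xi$ and $\eta$ such that
$x_{lp}=\Phi_a(\mu^{-l}\xi)$ and $y_{lp}=\Phi_a(\mu^{-l}\eta)$ for all $l\ge0$.
The points $x_{i+1}$ and $y_i$ are not critical, so $\Phi_a$ is locally injective
at $\xi$, and $f_a\circ\Phi_a$ is locally injective at $\eta$.
Hence there are holomorphic germs $\xi(\la,w)$ and $\eta(\la)$ with
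$\xi(a,0)=\xi$, $\eta(a)=\eta$, and
$$
\Phi_\la(\xi(\la,w))=1/w,\qquad f_\la(\Phi_\la(\eta(\la)))=1/z_*(\la).
$$
We rescale the argument of $\Phi_\la$ to make $\eta(\la)$ identically $1$.
By Lemma \ref{l:lip}, these objects are the same for all $X\in\Xc$.

Given $X\in\Xc$, let $e^\pm$ and $\vp$ be the preimages of $e_m^\pm$ and $\vp_m$
under $2^N$ that are close to $\vt$.
For bounded $t\in\R$ and large $m$, the value
$$
\Gamma(t)=S_a(\gamma(\vt+2^{-k}t))
$$
does not depend on $m$.
Neither do the numbers $2^k(e^\pm-\vt)$ and $2^k(\vp-\vt)$.
The function $\Gamma$ is continuous, and its values at these numbers are $\xi$
and $1$, respectively.
Fix a closed disk $\Delta$ around $\xi$ such that the concentric disk $2\Delta$
of twice the radius misses $0$ and $1$.
Fix also an open disk $D$ centered at $0$, which contains $2\Delta$ and, for
every $X\in\Xc$, the $\Gamma$-image of an open interval containing $0$ and
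$2^k(e^\pm-\vt)$.

The function $\la\mapsto\psi_\la(\la)$ vanishes at $a$, but not identically.
Otherwise $f_\la^{N+p}(\la)=f_\la^N(\la)$ for all $\la$.
However, for small $\la\ne0$, the function $f_\la$ has an attracting fixed point
with nonzero multiplier, hence an infinite critical orbit.
Let $d$ be the order of this zero, and set $\zeta(\la)=S_\la(\la)$.
For $|\la-a|=O(|\mu|^{-m/(pd)})$, we have $(\mu_\la/\mu)^{m/p}=1+o(1)$.
It follows that the component $\Ac$ of $\zeta^{-1}(D)$ containing $a$ has
negligible diameter, and that $\zeta$ is the $d$-th power of a conformal map of
$\Ac$ onto a round disk centered at $0$.
Fix a component $\Bc$ of $\zeta^{-1}(\Delta)$ in $\Ac$.

For $\la\in\Ac$, set $v=S_\la^{-1}(1)$, and let $w$ be a solution of
$f_\la(w)=v$.
We have
\begin{equation}
\label{e:w}
w^2=\frac{v-\la}{1-\la v}=b_1\mu^{-m/p}(1-\zeta(\la))(1+o(1)),
\end{equation}
where $b_1\ne0$ is a constant.
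In particular, $w$ is negligible.
Set $u=S_\la^{-1}(\xi(\la,w))$.
By construction,
$$
f_\la^k(u)=1/w,\qquad f_\la^{k+1}(u)=1/v,\qquad f_\la^{2k+2}(u)=z_*(\la).
$$
The functions $\Phi_\la(\mu_\la^{-l}\xi(\la,w))$ and $\Phi_\la(\mu_\la^{-l})$,
$l\ge0$, are uniformly Lipschitz near $(\la,w)=(a,0)$.
Therefore, up to negligible errors,
\begin{equation}
\label{e:orbit}
(f_\la^j(u),f_\la^j(v))=
\begin{cases}
(f_a^j(a),f_a^j(a)),& 0\le j\le N,\\
(x_{k-j},y_{k-j}),& N\le j\le k.
\end{cases}
\end{equation}

On $\Bc$, the function $w$ has two holomorphic branches of opposite signs.
For each of them, the equation $u=\la$, that is, $\zeta(\la)=\xi(\la,w)$,
has exactly one solution in $\Bc$, by Rouch\'e's theorem.
We call these two solutions the {\em candidates}.
By \eqref{e:w}, the ratio of the corresponding values of $w$ tends to $-1$.
The candidates are preperiodic parameters.
By \eqref{e:orbit}, the orbit of the critical value $\la$ comes close to
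$\{0,\infty\}$ only at time $k$, so Lemma \ref{l:shrink} applies to them.

\begin{lem}
\label{l:CE}
  For large $m$, both candidates satisfy \eqref{e:CE}.
\end{lem}

\begin{proof}
Let $\la$ be a candidate, and $\sigma_1=|\mu_\la|^{1/p}>\sigma^3$.
The constants below are positive and independent of $m$.
Differentiating the equality
$f_\la^{N+lp}=\Phi_\la\circ(\mu_\la^l\psi_\la)$, we see that
$\|Df_\la^j(\la)\|\ge\const\cdot\sigma_1^j$ for $j\le k$, and that
$\|Df_\la^j(v)\|\ge\const\cdot\sigma_1^j$ for all $j$.
By \eqref{e:w}, we have $\|Df_\la(1/w)\|\ge\const\cdot\sigma_1^{-k/2}$.
Hence $\|Df_\la^j(\la)\|\ge\const\cdot\sigma_1^{j/2}$ for all $j$.
This gives \eqref{e:CE} for all $j$ beyond some bound independent of $m$.
For the remaining $j$, it follows by continuity from \eqref{e:CE} for $a$.
\end{proof}

\subsection{Moving the critical value}
For $X\in\Xc$, define two angles by
$$
\theta^\pm=e^\pm-\frac{\vp-\vt}{2^{k+1}}.
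$$
Then $2^{k+1}\theta^\pm=-\vp$ and $2^{2k+2}\theta^\pm=\rho$.
For $0\le j\le k$, the angle $2^j\theta^\pm$ is negligibly close to $2^je^\pm$.
Note that $\theta^+-\theta^-=2^{-k-1}$.
Also, $\theta^\pm\ne\vt$, since $\gamma(2^k\theta^\pm)$ is close to $\infty$.

\begin{lem}
\label{l:move}
  Fix $X\in\Xc$ and a sign.
  For large $m$, one of the candidates has a tame equator $X'=X_m^\pm$ of angle
  $\theta=\theta^\pm$.
  Moreover, $X'\to X$ as $m\to\infty$.
\end{lem}

\begin{proof}
{\em Step 1: the initial position.}
For $\la=a$, we have $v=v_0=\gamma(\vp)$.
The number $w_0=\gamma(-2^k\theta)$ solves the equation $f_a(w)=v_0$, and the
corresponding point $u$ is $u_0=\gamma(\theta)$.
The point $u_0$ is an inner tip, and $v_0$ is an outer tip.
Choose $n\ge m$ so large that $u_0\in f_a^{-n}(P)$, and that the path formed by a
leg of $a$, the short arc of $E_n$ from $\vt$ to $\theta$, and a leg of $u_0$,
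lies in $S_a^{-1}(D)$.
This path can be pushed into the inside of $E_n$.

Consider the set of points of $D$, whose $S_a$-preimages are inside $E_n$.
Its component $G$ containing $0$ contains $S_a(u_0)$, and misses $1$.
Choose an isotopy of the plane that starts at the identity, is supported in
$2\Delta$, fixes $S_a(u_0)$, and expands a small neighborhood of this point
over $\Delta$.
It takes $G$ to a connected open set $G'\subset D-\{1\}$ containing $0$
and $\Delta$.

{\em Step 2: a path of parameters.}
The set $\Ac\cap\zeta^{-1}(G')$ is connected, because $G'$ is connected and
contains the only possible critical value of $\zeta$.
Join $a$ to $\Bc$ by a smooth path in this set, and continue $w$ along it from
$w_0$.
This is possible since $\zeta\ne1$ on the path.
We arrive with one of the two branches of $w$.
Prolong the path in $\Bc$ to the candidate $\la'$ that belongs to this branch.
We obtain families $\la_\tau$, $w_\tau$, $u_\tau$, $v_\tau$, where
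$\tau\in[0,1]$, such that $u_1=\la_1=\la'$.
Parameterize them so that they are constant for $\tau\le1/2$.

Let $Q_\tau$ be the orbit of $u_\tau$ under $f_{\la_\tau}$.
The points of $Q_\tau\cup 1/Q_\tau$ do not collide as $\tau$ varies.
Indeed, the two orbits end in different cycles, and their preperiod is constant.
To see the latter, fix a non-periodic point $y_i$.
From time $k-i$ on, the orbit of $v_\tau$ is the holomorphic continuation of the
orbit of $y_i$, which contains no critical points.
By \eqref{e:orbit}, the only points of $Q_\tau\cup1/Q_\tau$ near $a$ are
$u_\tau$ and $v_\tau$.
No point of this set equals $0$ or $\infty$, since $w_\tau\ne0$.

{\em Step 3: an isotopy of the sphere.}
We construct an isotopy $\Psi_\tau$ that starts at the identity, commutes with
$z\mapsto1/z$, fixes $0$, $1$ and $\infty$, and takes $Q_0$ to $Q_\tau$.
On $S_a^{-1}(\overline D)$, set
$\Psi_\tau=S_{\la_\tau}^{-1}\circ g_\tau\circ S_a$.
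Here, for $\tau\le1/2$, the maps $g_\tau$ run through the isotopy of Step 1.
For $\tau\ge1/2$, the map $g_\tau$ is $g_{1/2}$ followed by an isotopy that is
supported in $\Delta$ and carries $S_a(u_0)$ to $\xi(\la_\tau,w_\tau)$.
Thus $g_\tau(G)$ always contains $\zeta(\la_\tau)$.
Now use symmetry and the isotopy extension theorem.

We can make $\Psi_\tau$ uniformly $o(1)$-close to the identity.
Indeed, the set $P$, the points $x_i$ and $y_i$, and their reciprocals form a
countable compact set that misses $\pm1$.
It can be covered by finitely many disjoint Jordan disks of arbitrarily small
diameter, which miss $\pm 1$ and are freely permuted by $z\mapsto 1/z$.
For large $m$, all the prescribed motion takes place in these disks, by
\eqref{e:orbit}, and the extension can be supported in them.

{\em Step 4: the new equator.}
The curves $C_\tau=\Psi_\tau\circ E_n$ are symmetric, and have both $\la_\tau$
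and $Q_\tau$ inside.
Let $C_\tau^\sharp$ be the lift of $C_\tau$ under $f_{\la_\tau}$.
Since $Q_\tau$ is forward invariant, $Q_\tau$ is inside $C_\tau^\sharp$, and
$1/Q_\tau$ is outside.
To get from $C_1$ to $C_1^\sharp$, first take the $\Psi_1$-image of the isotopy
from $E_n$ to $E_{n+1}=C_0^\sharp$, and then the family
$\Psi_1\circ\Psi_\tau^{-1}\circ C_\tau^\sharp$.
All these curves have $Q_1$ inside and $1/Q_1$ outside.
As $Q_1$ is the orbit of the critical value $\la'$, we have obtained an equator
$X'$ of $f_{\la'}$.

The tracks of this isotopy have diameter $o(1)$.
The same holds for any fixed number of its lifts, and Lemma \ref{l:shrink}
bounds the remaining ones by a geometric series that is independent of $m$.
Hence every curve of $X'$ is joined to $E_n$ by an isotopy, whose tracks have
diameter $o(1)$.
It follows that $\gamma'\to\gamma$ uniformly, and $L'\to L$ locally uniformly
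on $\Omega$.
The set of $\gamma'$-angles of $z_*(\la')$ is nonempty and forward invariant
under $2^p$.
It is close to $\rho$, since $z_*$ is a tip for $X$.
Therefore, it equals $\{\rho\}$.
Thus $X'$ is tame, and $X'\to X$.

{\em Step 5: the angle.}
Let $t_j$ be the $\gamma'$-angle of $f_{\la'}^j(\la')$, so that
$t_{2k+2}=\rho=2^{2k+2}\theta$.
If $t_{j+1}=2^{j+1}\theta$, then $\gamma'(2^j\theta)=\pm f_{\la'}^j(\la')$.
Both $\gamma'(2^j\theta)$ and $f_{\la'}^j(\la')$ are $o(1)$-close to
$\gamma(2^j\theta)$.
For $j\ne k$, this point is far from $0$ and $\infty$, so the sign is plus.
Hence $t_{k+1}=-\vp$, and $t_k$ is $2^k\theta^+$ or $2^k\theta^-$.
The same argument, applied to the appropriate one of these two angles, shows
that $t_0$ is $\theta^+$ or $\theta^-$.

To decide which one it is, consider the number
$$
L_{C_\tau}\big(f_{\la_\tau}^{k-1}(u_\tau),f_{\la_\tau}^{k-1}(v_\tau)\big).
$$
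It depends continuously on $\tau$, and its arguments stay $o(1)$-close to $x_1$
and $y_1$.
Therefore, it changes by $o(1)$.
For $\tau=0$, it equals $L(2^{k-1}\theta,\vp_1)$.
For $\tau=1$, it equals $L'(t_{k-1},\vp_1)=L(t_{k-1},\vp_1)+o(1)$.
By \eqref{e:jumps}, the two possibilities for $t_{k-1}$ give values that differ
by about $2\pi\ii$.
We conclude that $t_0=\theta$.
\end{proof}

\subsection{Comparison of twists}
It remains to show that Lemma \ref{l:move} always produces the same candidate
and the same twist.

\begin{proof}[Proof of Proposition \ref{p:split}]
Let $X'=X_m^\pm$, with parameter $\la'$ and angle $\theta=\theta^\pm$.
For large $m$, we have $X'\in\Nc$.
Call a quantity depending on $X$, on the sign and on $m$ {\em universal} if any
two of its values for the same $m$ differ by $o(1)$.

{\em Step 1: two large terms.}
By \eqref{e:Lambda},
$$
B'(\vp)=L'(\theta,\vp)=L'(2^{k-1}\theta,\vp_1)
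-\sum_{j=0}^{k-2}\Lambda'(2^j\theta,2^j\vp).
$$
The first $N$ terms of the sum add up to $T+o(1)$, because $X'\to X$, and
both $\theta$ and $\vp$ tend to $\vt$.
For $j\ge N$, the $j$-th term is negligibly close to
$\Lambda(e_{k-j}^\pm,\vp_{k-j})$, by \eqref{e:orbit} and Lemma \ref{l:lip}(1).
Similarly, $L'(2^{k-1}\theta,\vp_1)$ is negligibly close to $L(e_1^\pm,\vp_1)$.
Therefore,
$$
B'(\vp)=L(e_m^\pm,\vp_m)-T+o(1).
$$
By coherence, $T$ does not depend on $X$.
Now Lemma \ref{l:lip}(2) and \eqref{e:jumps} show that $B'(\vp)\pm\pi\ii$ is
universal.
On the other hand, $2\cdot(-2^k\theta)=\vp$, hence
$$
2B'(-2^k\theta)+B'(\vp)=R'(-2^k\theta)=R(-e_0^\pm)+o(1).
$$
For the same reasons, $R(-e_0^\pm)\mp\pi\ii$ is universal.
Subtracting, we see that
\begin{equation}
\label{e:univ}
B'(\vp)\pm\pi\ii\quad\text{and}\quad B'(-2^k\theta)\mp\pi\ii
\quad\text{are universal.}
\end{equation}

{\em Step 2: the parameter.}
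The exponential of $B'(-2^k\theta)$ is $1-\la'/w$, where $w$ is the value
belonging to the candidate $\la'$.
By \eqref{e:univ}, the ratio of any two of these exponentials tends to $1$.
For the two different candidates, the ratio tends to $-1$.
Hence, for large $m$, all equators $X_m^\pm$ have the same parameter.
It satisfies \eqref{e:CE} by Lemma \ref{l:CE}.

{\em Step 3: the twist.}
We compute the twist $T'$ of $X'$ using $N'=2k+2$.
Since $2^{k+1}\theta=-\vp$, and $\beta'$ is even, formula \eqref{e:twist} gives
\begin{align*}
T'={}&N'(\kappa-B'(-\theta))+B'(2^k\theta)+B'(-\vp)\\
&+\sum_{j=1}^{k-1}\beta'(2^j\theta)+\sum_{j=1}^{k+1}\beta'(2^j\vp)\\
&+B'(-2^k\theta)+B'(\vp).
\end{align*}
By Lemma \ref{l:lip}(1), the numbers $B'(-\theta)$ and $B'(-\vp)$ are negligibly
close to $B(-\vt)$, and $B'(2^k\theta)$ is negligibly close to $B(e_0^\pm)$.
In each of the two sums, the first $N$ terms add up to
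$T-N(\kappa-B(-\vt))+o(1)$.
The other terms are negligibly close to $\beta(e_{k-j}^\pm)$ in the first sum,
and to $\beta(\vp_{k-j})$ or $\beta(\rho)$ in the second.
By Lemma \ref{l:lip}(2) and \eqref{e:jumps}, none of these numbers depends on
$X$ or on the sign.
Thus the first two lines are universal.
So is the third line, since the signs in \eqref{e:univ} are opposite.

By Step 2, all the twists $T'$ are logarithms of the same number.
They differ by $o(1)$, so they are equal for large $m$.
This proves (3).
Statements (1) and (2) are contained in Lemma \ref{l:move} and the remarks
preceding it.
\end{proof}

\section{Cantor sets of matings}

Repeated splitting leads to a function with infinite critical orbits.
We now explain how to recognize such a function as a mating, and where the
polynomials come from.

\subsection{Recognition of self-matings}
A rational function, whose Julia set is the sphere, satisfies the
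{\em Collet--Eckmann condition} if, for every critical value $z$, we have
$\|Df^n(z)\|\ge b\sigma^n$ with some $b>0$ and $\sigma>1$.
We need two consequences of this condition \cite{GS,PR}; see also \cite{PRS}.

\begin{thm}
\label{t:CE}
  Such a function shrinks pullbacks.
  Moreover, there are $r>0$ and $d_0$ with the following property.
  For every point $z$, there are infinitely many $n$ such that $f^n$ has degree
  at most $d_0$ on the component containing $z$ of the preimage of the disk of
  radius $r$ around $f^n(z)$.
\end{thm}

\begin{prop}
\label{p:rec}
  Suppose that $\|Df_a^n(a)\|\ge b_0\sigma^n$ for all $n$, where $b_0>0$ and
  $\sigma>1$.
  Let $\gamma:\T\to\CP^1$ be a surjection that satisfies \eqref{e:gamma} for
  $f=f_a$ and is a uniform limit of symmetric curves $C_n$.
  Let $K_c$ be connected and locally connected, with empty interior, and let
  $\chi_c(\theta)=c$.
  If all chords of $\theta$ are necks for the sequence $C_n$, then $f$ is a
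  conformal mating of $q_c$ with itself.
  The conjugacy takes the point $\chi_c(t)$ of the first copy of $K_c$ to
  $\gamma(t)$.
\end{prop}

Note that the critical point of $q_c$ is not periodic, hence neither is $\theta$.

\begin{proof}
Every open set contains the $\gamma$-image of an arc, so it is mapped onto the
sphere by some iterate of $f$.
Thus the Julia set of $f$ is the sphere, and Theorem \ref{t:CE} applies.

{\em Step 1: the fibers of $\gamma$ are finite.}
Divide $\T$ into $l$ arcs, whose $\gamma$-images have diameter less than $r$.
Suppose that a point $z$ has more than $ld_0$ angles, and fix $ld_0+1$ of them.
Take a large $n$ as in Theorem \ref{t:CE}, and let $V\ni z$ be the corresponding
pullback.
The map $2^n$ takes $d_0+1$ of these angles to the same arc $A$.
For large $n$, they lie in different components of the preimage of $A$, and
$\gamma$ maps all these components into $V$.
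Thus any $s\in A$ has $d_0+1$ preimages, whose $\gamma$-images are in $V$.
Then $\gamma(s)$ has at least $d_0+1$ preimages in $V$, counted with
multiplicities, a contradiction.

{\em Step 2: cells.}
The chords of $\theta$ of depth less than $n$ cut the closed unit disk into $2^n$
closed pieces.
The intersection of a piece with the circle is called a {\em cell of depth $n$}.
Equivalently, a cell is obtained by prescribing, for each $j<n$, which of the two
closed semicircles bounded by $\frac\theta2$ and $\frac{\theta+1}2$ contains
$2^jt$.
Pulling back to a semicircle cuts the circle only at $\theta$.
Hence a cell of depth $n$ consists of at most $n$ arcs of length at most
$2^{-n}$.
Its complementary arcs are bounded by chords.

The map $\gamma$ identifies the two angles of every chord, since chords are
necks.
So does $\chi_c$: the rays of the chord of depth $0$ land at $0$, and a sector
that does not contain the ray of angle $\theta$ does not contain $c$, hence lifts
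univalently.
Thus the images of a cell under $\gamma$ and $\chi_c$ are connected.
As $f$ shrinks pullbacks, the $\gamma$-image of a cell of depth $n$ has diameter
$O(n\nu^n)$.
It follows that the intersection of an infinite nested sequence of cells lies in
one fiber of $\gamma$.
By Step 1, it is finite.
Its $\chi_c$-image is finite and connected, so it is also a point.

Let $\approx$ be the smallest equivalence relation, for which each such
intersection lies in one class.
We have seen that $\gamma$ and $\chi_c$ are constant on the classes.
Observe that {\em $s\approx t$ if only finitely many chords separate $s$ from
$t$}.
Indeed, list $s$, these chords, and $t$, in the order in which they meet the
segment $st$.
Any two consecutive members of the list lie in a common piece of every depth.

{\em Step 3: the fibers of $\chi_c$.}
Suppose that $\chi_c(s)=\chi_c(t)$.
Since rays do not cross, the rays of any chord separating $s$ from $t$ land at
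this same point.
The point is mapped to $0$ by at most one iterate of $q_c$.
Hence all these chords have the same depth, there are finitely many of them, and
$s\approx t$.
Thus the fibers of $\chi_c$ are the classes of $\approx$.
The space of the topological mating is therefore the quotient of $\T$ by the
equivalence relation $\sim$ generated by $s\approx t$ and $-s\approx-t$.
By symmetry, $\gamma$ is constant on the classes of $\sim$.

{\em Step 4: the fibers of $\gamma$.}
Let $s\ne t$ belong to a fiber $Z=\gamma^{-1}(z)$.
The shortest geodesic from $C_n(s)$ to $C_n(t)$ shrinks to $z$.
It meets $C_n$ only at parameters close to the finite set $Z$.
Split the intersection into disjoint compact sets, according to the nearest
element of $Z$.
Starting with the set of $s$, go along the geodesic to the last point of the
current set, and then to the next intersection point.
After fewer than $|Z|$ such steps, we reach the set of $t$.
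The subarc traversed between two sets lies in the closed inside or in the closed
outside of $C_n$.
Passing to a subsequence, we obtain a chain $s=s_0,s_1,\dots,s_l=t$ in $Z$ such
that, for every $i$, either $\{s_i,s_{i+1}\}$ or $\{-s_i,-s_{i+1}\}$ is a neck.

Consider a chord that separates the two angles of such a neck.
Two paths in a closed Jordan disk with alternating endpoints must meet.
Hence the chord lies in the same fiber of $\gamma$ as the neck.
Fibers are finite, and chords are disjoint, so there are only finitely many such
chords.
By Step 2, the two angles of the neck are $\approx$-equivalent.
Thus $s\sim t$.
We conclude that $\gamma$ induces a continuous bijection from the compact space
$\T/\!\sim$ to $\CP^1$.
It is a homeomorphism, and it conjugates the topological mating with $f$.

{\em Step 5: the orientation.}
Extend $\gamma$ to the closed unit disk by making it constant on the convex hull
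of every nested intersection of cells, and to the exterior by symmetry.
The extension $\hat\gamma$ is continuous.
On each disk it factors through the dendrite $K_c$, where an extension of
$\chi_c$ is unique up to homotopy.
Hence $\hat\gamma$ is homotopic to the collapsing map of the formal mating
followed by our conjugacy.
We need to check that $\deg\hat\gamma=1$.

Fix a large depth, and then a large $n$.
Define a map that equals $C_n$ on the circle, sends each chord of smaller depth
to a short path in the closed inside, and sends each piece into a small disk.
Extend it by symmetry.
This map is uniformly close to $\hat\gamma$, so it has the same degree.
Compute the degree at a point $z$ inside $C_n$ and off the short paths, which we
may take to be nowhere dense.
Each piece contributes the winding number of its boundary loop around $z$,
relative to any point outside its small disk.
Both sides of $C_n$ are connected, and neither is small.
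Therefore, the exterior pieces contribute $0$, and the interior pieces contribute
their winding numbers relative to $\infty$.
These add up to the winding number of $C_n$, which is $1$.
\end{proof}

\subsection{Choice of polynomials}
Misiurewicz parameters are dense in $\d M$.
The impression of a strictly preperiodic parameter ray is a single point
\cite{Schleicher}, so the function $\vt\mapsto c(\vt)$ is continuous on the set
of strictly preperiodic angles.
Recall that the parameters, for which $q_c$ is simply renormalizable with
period $n\ge2$, lie in finitely many compact {\em tuned copies} of $M$ of
period $n$.
The $1/2$-limb is understood to include its root.

\begin{lem}
\label{l:rho}
  Let $U$ be an open set containing a point of $\d M$ outside the $1/2$-limb.
  There are an angle $\rho$ of odd prime period $p$ and an open arc
  $\Oc\subset\T$ with the following property.
  If $\vt\in\Oc$ is a strictly preperiodic iterated preimage of $\rho$, then
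  $c=c(\vt)$ is in $U$, is not in the $1/2$-limb, and lies in no tuned copy of
  period at least two.
  Moreover, the rays of $q_c$ of angles $\rho$, $-\rho$ and $\vt$ land alone.
\end{lem}

\begin{proof}
Take a Misiurewicz parameter $c_1=c(\vt_1)\in U$ outside the $1/2$-limb.
Every periodic point of $q_{c_1}$ with several rays lies in the Hubbard tree.
The angles of the rays landing in the tree form a closed forward invariant set.
This set is not the whole circle, since $K_{c_1}$ has infinitely many branch
points.
Hence it is nowhere dense.
Choose an angle $\rho$ of odd prime period $p$ such that neither $\rho$ nor
$-\rho$ is in this set.
The finitely many rays of period $p$ land at repelling points, and their landing
points move continuously with the parameter \cite{Orsay}.
Thus the rays of angles $\pm\rho$ land alone for all $c\in M$ near $c_1$.
Let $\Oc$ be a small arc around $\vt_1$.
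The orbit of $c=c(\vt)$ reaches $z=\chi_c(\rho)$ without hitting $0$, so the ray
of angle $\vt$ also lands alone.

Suppose that $c$ is in a tuned copy of period $n\ge2$.
Then the post-critical point $z$ lies in one of the $n$ small Julia sets.
Two of these sets have at most one point in common
\cite[Theorem 7.3]{McMullen}, and such a point is a cut point of the dendrite
$K_c$.
As $z$ is not a cut point, it lies in just one small Julia set.
Hence $n$ divides $p$, so $n=p$, and $z$ is a fixed point of the
renormalization.
But both fixed points of a simple renormalization of a Misiurewicz polynomial are
cut points of $K_c$.
This is a contradiction.
\end{proof}

Let $M_n$ be the union of the closed main hyperbolic component, the tuned copies
of periods $2,\dots,n$, and the finite set of parameters, whose critical orbit
has at most $n$ points.
The set $M_n$ is compact.
If $c\in M-\bigcup_n M_n$, then all cycles of $q_c$ in $\C$ are repelling, the
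critical orbit is infinite, and $q_c$ is not simply renormalizable.
The theorem of Yoccoz \cite{Hubbard,Milnor_LC} says that, in this case, $K_c$ is
locally connected with empty interior, and the puzzle pieces containing $c$
shrink to $c$.

\begin{lem}
\label{l:land}
  Suppose that $\vt_j\to\theta$ and $c(\vt_j)\to c$, where
  $c\in M-\bigcup_nM_n$.
  Then $\chi_c(\theta)=c$.
\end{lem}

\begin{proof}
Consider a puzzle piece containing $c$, and let $A$ be the closed set of angles
of the rays that enter it or run along its boundary.
The piece is bounded by equipotential arcs and by rays landing at iterated
preimages of the dividing fixed point.
The critical orbit misses this fixed point.
Hence $c$ is in the interior of the piece, and the boundary of the piece moves
continuously with the parameter.
For large $j$, the corresponding piece of $q_{c(\vt_j)}$ contains the critical
value in its interior, so $\vt_j\in A$.
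Therefore, $\theta\in A$, and $\chi_c(\theta)$ is in the closed piece.
It remains to let the pieces shrink.
\end{proof}

\subsection{Shared matings}
We can now put the pieces together.

\begin{thm}
\label{t:self}
  Let $U\subset\C$ be an open set containing a point of $\d M$ outside the
  $1/2$-limb.
  There are a Cantor set $\Cc\subset U\cap\d M$ and a quadratic rational
  function $f$ such that, for every $c\in\Cc$, the set $K_c$ is a locally
  connected dendrite, and $f$ is a conformal mating of $q_c$ with itself.
  The Julia set of $f$ is the sphere, and $f$ satisfies the Collet--Eckmann
  condition.
\end{thm}

\begin{proof}
Take $\rho$ and $\Oc$ from Lemma \ref{l:rho}, and a strictly preperiodic iterated
preimage $\vt_0\in\Oc$ of $\rho$.
Proposition \ref{p:base} gives a tame equator $X_0$ of angle $\vt_0$.
Choose $\Nc$, $\sigma$ and $b_0$ as in Section 3, with $\Nc$ so small that the
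angles of all its members are in $\Oc$.
By Lemma \ref{l:rho}, different angles $\vt$ of members of $\Nc$ give different
parameters $c(\vt)$.

We construct, for every $n$, a coherent family of equators $X_\omega$ indexed by
the words $\omega\in\{+,-\}^n$.
Its parameter $a_n$ will satisfy \eqref{e:CE}.
We will also have open disks $U_\omega\ni c(\vt_\omega)$ of diameter less than
$2^{-n}$, whose closures are pairwise disjoint and, for $n\ge1$, miss $M_n$.
For $n=0$, take $X_0$ and a small disk, whose closure is in $U$.

To pass from $n$ to $n+1$, apply Proposition \ref{p:split}, and set
$X_{\omega\pm}=(X_\omega)_m^\pm$.
For large $m$, the parameters, the angles, and the maps $\gamma$ change by less
than $2^{-n}$.
The two parameters $c(\vt_{\omega\pm})$ differ from each other and from
$c(\vt_\omega)$, and they tend to $c(\vt_\omega)$ as $m\to\infty$.
Hence, for large $m$, they lie in $U_\omega$ and avoid any given finite set.
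By Lemma \ref{l:rho}, they are then outside $M_{n+1}$.
Surround them with small disks $U_{\omega\pm}$, whose closures are disjoint and
lie in $U_\omega-M_{n+1}$.

Set $a=\lim a_n$ and $f=f_a$.
Then $\|Df^j(a)\|\ge b_0\sigma^j$ for all $j$.
For an infinite sequence of signs $\omega$ with initial words $\omega|n$, the
limits
$$
\theta_\omega=\lim\vt_{\omega|n},\qquad
c_\omega=\lim c(\vt_{\omega|n}),\qquad
\gamma_\omega=\lim\gamma_{\omega|n}
$$
exist, the last one uniformly.
The map $\omega\mapsto c_\omega$ is continuous and injective.
Its image is a Cantor set $\Cc\subset U\cap\d M$ disjoint from all $M_n$.
By the theorem of Yoccoz and Lemma \ref{l:land}, the set $K_{c_\omega}$ is a
locally connected dendrite, and the ray of angle $\theta_\omega$ lands at
$c_\omega$.
In particular, $\theta_\omega$ is not periodic.

The map $\gamma_\omega$ is onto, and satisfies \eqref{e:gamma} for $f$.
Among the successive lifts defining $X_{\omega|n}$, choose a curve $C_n$ that is
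$1/n$-close to $\gamma_{\omega|n}$.
By Lemma \ref{l:neck}, we may also require that the ends of every chord of
$\vt_{\omega|n}$ of depth at most $n$ be joined, in the closed inside of $C_n$,
by a path of diameter less than $1/n$.
The angle $\theta_\omega$ belongs to none of its own chords.
By induction on the depth, every chord of $\theta_\omega$ is therefore a limit of
chords of $\vt_{\omega|n}$ of the same depth.
Adding short arcs of $C_n$ to the paths, we see that it is a neck for the
sequence $C_n$.
The theorem now follows from Proposition \ref{p:rec}.
\end{proof}

One of the two polynomials can be kept fixed.
To see this, we use the relation between self-matings and matings with the
Chebyshev polynomial $z^2-2$ observed by C. Petersen, see \cite{YZ,Jung}.

\begin{thm}
\label{t:cheb}
  Let $\Cc$ be the Cantor set constructed in Theorem \ref{t:self}.
  There is a quadratic rational function $g$ that is a conformal mating of $q_c$
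  with $z^2-2$ for every $c\in\Cc$.
\end{thm}

\begin{proof}
Let $f=f_a$ be as above, and $\Pi(z)=z+1/z$.
Then $\Pi\circ f=g\circ\Pi$, where
$$
g(z)=\frac{(1+a^2)(z^2-2)+4a}{a(z^2-2)+1+a^2}.
$$
Fix $c=c_\omega$ and $\gamma=\gamma_\omega$.
We have $\Pi(\gamma(s))=\Pi(\gamma(t))$ if and only if $\gamma(s)=\gamma(\pm t)$.
Hence the fibers of $\Pi\circ\gamma$ are the classes of the equivalence relation
generated by $\chi_c(s)=\chi_c(t)$ and $s=-t$.
Since $\chi_{-2}(t)=2\cos2\pi t$, this relation defines the topological mating
of $q_c$ with $z^2-2$.
Thus $\Pi\circ\gamma$ induces a conjugacy of this mating with $g$.
The quotient of $\CP^1$ by $z\mapsto1/z$ is the closed unit disk with the
angles $t$ and $-t$ identified.
The map $\hat\gamma$ from the proof of Proposition \ref{p:rec} descends to a map
of degree one between such quotients, so the conjugacy preserves the
orientation.
\end{proof}

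The functions $f$ and $g$ have infinite critical orbits.
Indeed, the orbit of $\theta_\omega$ is infinite, and the fibers of
$\gamma_\omega$ are finite.
Thus our examples say nothing about the critically finite case raised in
\cite{Jung}.
The construction relies on close returns of the critical orbits, which suggests
a further question: {\em can a rational function without recurrent critical
points be a mating in infinitely many ways?}

\begin{thebibliography}{PRS}

\bibitem[A]{Aspenberg}
M. Aspenberg, ``Shared matings in $V_2$'', arXiv:1612.07577

\bibitem[B+]{Questions}
X. Buff, A. Epstein, S. Koch, D. Meyer, K. Pilgrim, M. Rees, L. Tan,
``Questions about polynomial matings'',
Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012), 1149--1176

\bibitem[CJY]{CJY}
L. Carleson, P. Jones, J.-C. Yoccoz, ``Julia and John'',
Bol. Soc. Brasil. Mat. \textbf{25} (1994), 1--30

\bibitem[DH85]{Orsay}
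A. Douady, J. Hubbard, ``\'Etude dynamique des polyn\^omes complexes'',
Publ. Math. d'Orsay 84-02 (1984) and 85-04 (1985)

\bibitem[DH93]{DH}
A. Douady, J. Hubbard,
``A proof of Thurston's topological characterization of rational functions'',
Acta Math. \textbf{171} (1993), 263--297

\bibitem[GS]{GS}
J. Graczyk, S. Smirnov, ``Collet, Eckmann and H\"older'',
Invent. Math. \textbf{133} (1998), 69--96

\bibitem[H]{Hubbard}
J. Hubbard, ``Local connectivity of Julia sets and bifurcation loci: three
theorems of J.-C. Yoccoz'', in ``Topological Methods in Modern Mathematics'',
Publish or Perish (1993), 467--511

\bibitem[J]{Jung}
W. Jung, ``Quadratic matings and ray connections'', arXiv:1707.00630

\bibitem[Mc]{McMullen}
C. McMullen, ``Complex Dynamics and Renormalization'',
Ann. of Math. Studies \textbf{135}, Princeton Univ. Press, 1994

\bibitem[Me09]{Meyer_quotients}
D. Meyer, ``Expanding Thurston maps as quotients'', arXiv:0910.2003

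\bibitem[Me11]{Meyer_unmating}
D. Meyer, ``Unmating of rational maps, sufficient criteria and examples'',
arXiv:1110.6784

\bibitem[Mi00]{Milnor_LC}
J. Milnor, ``Local connectivity of Julia sets: expository lectures'', in
``The Mandelbrot Set, Theme and Variations'',
LMS Lecture Note Series \textbf{274} (2000), 67--116

\bibitem[Mi06]{Milnor_book}
J. Milnor, ``Dynamics in One Complex Variable'', 3rd edition,
Princeton Univ. Press, 2006

\bibitem[PM]{PM}
C. Petersen, D. Meyer, ``On the notions of mating'',
Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012), 839--876

\bibitem[Po]{Pommerenke}
Ch. Pommerenke, ``Boundary Behaviour of Conformal Maps'', Springer, 1992

\bibitem[PR]{PR}
F. Przytycki, S. Rohde, ``Porosity of Collet--Eckmann Julia sets'',
Fund. Math. \textbf{155} (1998), 189--199

\bibitem[PRS]{PRS}
F. Przytycki, J. Rivera-Letelier, S. Smirnov, ``Equivalence and topological
invariance of conditions for non-uniform hyperbolicity in the iteration of
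rational maps'', Invent. Math. \textbf{151} (2003), 29--63

\bibitem[R92]{Rees_description}
M. Rees, ``A partial description of parameter space of rational maps of degree
two: Part I'', Acta Math. \textbf{168} (1992), 11--87

\bibitem[R10]{Rees_multiple}
M. Rees, ``Multiple equivalent matings with the aeroplane polynomial'',
Erg. Th. and Dyn. Sys. \textbf{30} (2010), 1239--1257

\bibitem[Sc]{Schleicher}
D. Schleicher, ``On fibers and local connectivity of Mandelbrot and Multibrot
sets'', Proc. Sympos. Pure Math. \textbf{72}, Part 1 (2004), 477--517

\bibitem[Sha]{Sharland}
T. Sharland, ``Constructing rational maps with cluster points using the mating
operation'', arXiv:1108.5324

\bibitem[Shi]{Shishikura}
M. Shishikura, ``On a theorem of M. Rees for matings of polynomials'', in
``The Mandelbrot Set, Theme and Variations'',
LMS Lecture Note Series \textbf{274} (2000), 289--305

\bibitem[TL]{TanLei}
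L. Tan, ``Matings of quadratic polynomials'',
Erg. Th. and Dyn. Sys. \textbf{12} (1992), 589--620

\bibitem[Th]{Thurston}
W. Thurston, ``On the geometry and dynamics of iterated rational maps'',
in ``Complex Dynamics: Families and Friends'', D. Schleicher (Ed.), 2009

\bibitem[W]{Wittner}
B. Wittner, ``On the bifurcation loci of rational maps of degree two'',
PhD Thesis, Cornell University, 1988

\bibitem[YZ]{YZ}
M. Yampolsky, S. Zakeri, ``Mating Siegel quadratic polynomials'',
J. Amer. Math. Soc. \textbf{14} (2001), 25--78

\end{thebibliography}
\end{document}
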